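# UNIVERSALITY OF THE KERNEL AND THE BARGAINING SET

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every nonempty compact polyhedron is piecewise linearly homeomorphic to the kernel of a weighted majority game, and also to the bargaining set of a simple game. Together with theorems of Davis and Maschler from the 1960s, this determines the possible shapes of both solutions. Moreover, the largest number of connected components of the kernel of a game with at most $n$ players is $2^{\Theta(n\log n)}$.

## 1. Introduction

We consider two solutions for cooperative games with transferable utility: the *bargaining set* of Aumann and Maschler (1964), in its standard version $\mathcal M_1^{(i)}$, and the *kernel* of Davis and Maschler (1965). By a *compact polyhedron* we mean a finite union of convex polytopes. If a game has imputations, then its kernel is a nonempty compact polyhedron contained in the bargaining set (Davis and Maschler, 1965), and the bargaining set is also a compact polyhedron (Maschler, 1966).

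Which polyhedra occur? Maschler and Peleg (1966) found the largest dimension of the kernel of an $n$-person game. Examples of Kopelowitz (1967) and Stearns (1968) show that the kernel need not be connected. In special classes its shape is severely restricted: it is a point for convex games (Maschler, Peleg, and Shapley, 1972), and Sudhölter (1996) proved star-shapedness for homogeneous weighted majority games. To our knowledge the general question has remained open. We show that there is no restriction at all, even for voting games.

**Theorem 1.** *Every nonempty compact polyhedron is piecewise linearly homeomorphic to the kernel of a proper weighted majority game, and also to the bargaining set of a proper simple game.*

Compact smooth manifolds can be triangulated, so each of them is homeomorphic to the kernel of a weighted majority game. Likewise, every finitely presented group is the fundamental group of such a kernel.

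Theorem 1 follows by triangulation from a more precise statement.

**Theorem 2.** *Let $d\ge1$, and let $\Delta$ be a simplicial complex of subsets of $\{0,\dots,d\}$, with $\{0\}\in\Delta$ and with $m$ minimal non-faces.*

(a) *There is a proper simple game with at most $4d+2m+12$ players whose kernel and bargaining set coincide and form a geometric realization of $\Delta$.*

(b) *There is a proper weighted majority game whose kernel is a geometric realization of the barycentric subdivision of $\Delta$.*

The construction for (a) is economical enough to give the right order of growth for the number of components.

**Theorem 3.** *The kernel of any $n$-person game has at most $(2n)^{3n}$ connected components. For every $k\ge2$ there is a proper simple game with at most $12k+18$ players whose kernel and bargaining set both consist of exactly $k!+1$ points.*

Universality theorems are known for other solution concepts. Shapley (1959) constructed von Neumann–Morgenstern solutions with an arbitrary closed component. Datta (2003) realized every real algebraic variety, up to stable isomorphism, as a set of totally mixed Nash equilibria, and Balkenborg and Vermeulen (2014) proved universality for components of Nash equilibria. We use the device, found in Datta's proofs, of storing intermediate quantities in auxiliary players and letting the equilibrium conditions of further players impose equations on them. There the coefficients of the equations can be prescribed through the payoffs. A simple game has no such coefficients, so our equations have to come from ties between winning coalitions.

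## 2. Preliminaries

A *game* is a function $v$ on the subsets of a finite set $N$, with $v(\emptyset)=0$. Write $x(S)=\sum_{i\in S}x_i$. An *imputation* is a vector $x\in\mathbb R^N$ with $x(N)=v(N)$ and $x_i\ge v(\{i\})$ for all $i$. For $i\ne j$ put

$$s_{ij}(x)=\max\{v(S)-x(S): i\in S,\ j\notin S\}.$$

The *kernel* $\mathcal K$ is the set of imputations such that $s_{ij}(x)\le s_{ji}(x)$ whenever $x_j>v(\{j\})$.

An *objection* of $i$ against $j$ at $x$ is a pair $(S,y)$ with $i\in S$, $j\notin S$, $y(S)=v(S)$, and $y_k>x_k$ for all $k\in S$. A *counterobjection* is a pair $(T,z)$ with $j\in T$, $i\notin T$, $z(T)=v(T)$, $z_k\ge y_k$ on $T\cap S$, and $z_k\ge x_k$ on $T\setminus S$. The *bargaining set* $\mathcal M$ is the set of imputations at which every objection has a counterobjection. We use the inclusion $\mathcal K\subseteq\mathcal M$ quoted above.

A game is *simple* if it is monotone, takes only the values $0$ and $1$, and has $v(N)=1$. Coalitions of value $1$ are *winning*. The game is *proper* if any two winning coalitions meet. It is a *weighted majority game* if there are nonnegative weights $w_i$ and a quota $q$ such that $S$ wins exactly when $w(S)\ge q$. Two players are *interchangeable* if exchanging them preserves $v$.

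In all our simple games, each $\{i\}$ loses and each $N\setminus\{i\}$ wins. The imputations are then the nonnegative vectors with sum $1$. Call $B$ *dispensable* if $N\setminus B$ wins. Given an imputation $x$, let $\mu$ be the largest value of $x(B)$ over dispensable sets, so that $\mu>0$. The dispensable sets attaining $\mu$ are the *top sets*. Their complements are the *cheapest* winning coalitions.

The following lemma is a case of the separation arguments of Maschler and Peleg (1966).

**Lemma 4.** *Let $x$ be an imputation of such a simple game.*

(a) *If $x\in\mathcal K$, $x_j>0$, and some top set contains $j$ but not $i$, then some top set contains $i$ but not $j$.*

(b) *If $x\in\mathcal K$, then every player lies in a top set, and interchangeable players have equal payoffs.*

(c) *Suppose that whenever $i\ne j$ and $x_j>0$, either some top set contains $i$ but not $j$, or $i$ and $j$ are interchangeable and $x_i=x_j$. Then $x\in\mathcal K$.*

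*Proof.* The excess $v(S)-x(S)$ equals $x(N\setminus S)$ if $S$ wins, and is at most $0$ otherwise. Hence $s_{ij}\le\mu$, with equality exactly when some top set contains $j$ but not $i$. For interchangeable players, $s_{ij}-s_{ji}=x_j-x_i$. These two facts give (a), (c), and the second part of (b). For the first part of (b), fix a top set and a member $j$ of it with $x_j>0$, and apply (a) to each $i$ outside it. □

## 3. Proofs

Let $t_0,\dots,t_d$ be nonnegative unknowns, with $d\ge1$, and write $[d]=\{1,\dots,d\}$. An *elementary form* is either $t_0$, or $t(I)-t(J)$ for disjoint, possibly empty, sets $I,J\subseteq[d]$. A *clause* is a set of elementary forms containing at least one form other than $t_0$. It is *satisfied* if the minimum of its forms is $0$. In particular, a clause with one form is a linear equation.

**Theorem 5.** *Let $C\subseteq\mathbb R_+^{d+1}$ be the cone of solutions of $m$ clauses. There are a proper simple game with at most $4d+2m+12$ players and an injective linear map $\Phi\colon\mathbb R^{d+1}\to\mathbb R^N$ with nonnegative coefficients such that*

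$$\mathcal K=\mathcal M=\{x\in\Phi(C):x(N)=1\}.$$

*Proof.* Add the clause $\{t_0,0\}$, which only says that $t_0\ge0$.

*The game.* The *light* players are $a,u,p_1,\dots,p_d,q_1,\dots,q_d$. For $I,J\subseteq[d]$ put

$$R(I,J)=\{q_i:i\in I\}\cup\{p_i:i\notin J\}.$$

The *transversals* are the sets $R(I,I)$ where $I$ is empty, a singleton, or all of $[d]$. They include the disjoint sets $\{p_1,\dots,p_d\}$ and $\{q_1,\dots,q_d\}$. For any ordered pair of distinct players among the $p_i$ and $q_i$, some transversal contains the first and omits the second.

The other players are *heavy*. They come in pairs $H_c=\{h_c,h_c'\}$, one pair for each *column* $c$, and $H$ denotes their union. Each column has a list of sets called its *tests*. The columns are of four types:

1. one column with the single test $\{u,a\}$;
2. one column with the tests $\{u\}\cup R$, for all transversals $R$;
3. for each transversal $R$, a column with the single test $\{u\}\cup R$;
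4. for each clause, a column $c$ with the test $\{u\}\cup R(I,J)$ for each form $t(I)-t(J)$ in the clause, and with the tests $\{u,h_c\}$ and $\{u,h_c'\}$ if the clause contains $t_0$.

The *defaults* are the sets $\{a\}\cup R$, with $R$ a transversal. The *options* of a column are its tests together with all the defaults. A coalition wins if it contains

$$(H\setminus H_c)\cup A \tag{1}$$

for some column $c$ and some option $A$ of $c$.

There are at least $5$ and at most $d+m+5$ columns, which gives the bound on the number of players. Any two sets (1) meet, so the game is proper. Every player is omitted by some set (1), and $h_c,h_c'$ are interchangeable.

For $t\in\mathbb R^{d+1}$, put $\alpha=t_1+\dots+t_d$. Let $\Phi(t)$ give $t_i$ to $p_i$ and $q_i$, give $\alpha$ to $a$ and $u$, and give $t_0+\alpha$ to every heavy player. In Steps 1–3 we fix $x\in\mathcal M$ and show that $x\in\Phi(C)$.

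*Step 1: objections of heavy players.* Let $S$ be a winning coalition that contains a heavy player $h\in H_c$ and omits a player $j$ with $x_j>0$. We claim that some winning $T$ contains $j$, omits $h$, and satisfies $x(T)\le x(S)$.

Suppose not. Choose $g\in S\cap(H\setminus H_c)$. Every winning coalition that omits $h$ contains $H\setminus H_c$, and hence contains $g$. Since $x(S)<1$, for small $\eta>0$ we obtain an objection $(S,y)$ of $h$ against $j$ by setting

$$y_k=x_k+\eta\quad(k\in S\setminus\{g\}),\qquad y_g=x_g+1-x(S)-(|S|-1)\eta .$$

In a counterobjection $(T,z)$ the coalition $T$ must win, since $z(T)\ge x_j>0$. Then $g\in T$, so

$$z(T)\ge x(T)+y_g-x_g=1+x(T)-x(S)-(|S|-1)\eta .$$

For sufficiently small $\eta$ this exceeds $1$ for all of the finitely many possible $T$. This contradicts $x\in\mathcal M$ and proves the claim.

*Step 2: comparing columns.* Suppose $x_{h_c'}>x_{h_c}$. Let $S$ minimize $x(S)$ among the winning coalitions that contain $h_c$ and omit $h_c'$. Apply Step 1 with $j=h_c'$, and replace $h_c'$ by $h_c$ in the resulting $T$. This contradicts the choice of $S$. By symmetry, the two members of $H_c$ have the same payoff $\beta_c$.

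Let $\theta_c$ be the least value of $x(A)$ over the options of $c$, and call the options attaining it *optimal*. Take a cheapest winning coalition of the form (1). It omits some player with positive payoff, because $\mu>0$. Applying Step 1 to a heavy player in each other column, we see that every column supplies a cheapest coalition of the form (1). Thus $\theta_c-2\beta_c$ is independent of $c$, and every optimal option gives a cheapest coalition. We deduce:

> (∗) If a light player $j$ with $x_j>0$ is omitted by an optimal option of one column, then every other column has an optimal option containing $j$.

Indeed, for any other column $c$, Step 1 gives a cheapest coalition $T$ containing $j$ and omitting $h_c$. It contains a set (1) belonging to $c$. Since $T$ is cheapest and $x_j>0$, this set is also cheapest and contains $j$.

*Step 3: reading off the equations.* Let $R_0$ be a transversal of least payoff $\tau$, and let $c_0$ be its column of type 3. Both in $c_0$ and in the column of type 2, the best default has payoff $x_a+\tau$ and the best test has payoff $x_u+\tau$. If $x_a\ne x_u$, the better paid of $a$ and $u$ is omitted by all optimal options of both columns, contrary to (∗). So $x_a=x_u$; call this number $\alpha$. Each of these two columns therefore has an optimal default and an optimal test.

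Now consider the column of type 1. If $\alpha>\tau$, none of its optimal options contains $u$, contrary to (∗). If $\alpha<\tau$, its only optimal option is $\{u,a\}$. But there are two disjoint transversals, so the $p_i$ and $q_i$ together receive at least $2\tau>\tau$. One of them outside $R_0$ has positive payoff, and (∗) is again violated. Hence $\alpha=\tau$, and $\theta_c\le2\alpha$ for all $c$.

If $\alpha=0$, then every $\theta_c$ is $0$, and (∗) forces all light payoffs to vanish. The $\beta_c$ have a common value $\beta$, and $x=\Phi(\beta,0,\dots,0)$. The vector $(\beta,0,\dots,0)$ satisfies every clause.

Suppose $\alpha>0$. Apply (∗) starting from $c_0$ and from the column of type 2. Every column has an optimal option containing $a$, and one containing $u$. Options containing $a$ have payoff at least $2\alpha$. Hence $\theta_c=2\alpha$ for all $c$, the $\beta_c$ have a common value $\beta$, and *in every column the least payoff of a test is exactly $2\alpha$*.

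The columns of type 3 now show that every transversal has payoff $\alpha$. So $p_i$ and $q_i$ have a common payoff $t_i$, and $t_1+\dots+t_d=\alpha$. With $t_0=\beta-\alpha$ we have $x=\Phi(t)$ and

$$x(\{u\}\cup R(I,J))=2\alpha+t(I)-t(J),\qquad x(\{u,h_c\})=2\alpha+t_0. \tag{2}$$

The columns of type 4 therefore say that $t$ satisfies every clause, including $t_0\ge0$. Thus $t\in C$.

*Step 4: the converse.* Let $x=\Phi(t)$, with $t\in C$ and $x(N)=1$. By (2), every column has $\theta_c=2\alpha$ and has an optimal test, and all defaults are optimal. All optimal options give cheapest coalitions. By Lemma 4(c), it suffices to find a cheapest coalition containing $j$ and omitting $i$, whenever $i\ne j$ and $\{i,j\}$ is not one of the pairs $H_c$.

- If both are heavy, use a default in the column of $i$.
- If $j$ is heavy and $i$ is light, use a column of type 3 other than that of $j$. Take its test if $i=a$, and otherwise a default omitting $i$.
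- If $j$ is light and $i\in H_c$, use the column $c$. If $j\ne u$, take a default containing $j$. If $j=u$, take an optimal test, exchanging $h_c$ and $h_c'$ if it contains $i$.
- If both are light, use one of the sets $\{a\}\cup R$ or $\{u\}\cup R$ in the column of type 2. These separate every ordered pair of light players.

Hence $x\in\mathcal K$. Since $\mathcal K\subseteq\mathcal M$, the theorem follows. □

*Proof of Theorem 2(a).* For each minimal non-face $F$, take the clause $\{t_i:i\in F\}$. This is a clause because $F\not\subseteq\{0\}$. Then $C$ consists of the nonnegative vectors whose support belongs to $\Delta$. The images under $\Phi$ of the standard basis vectors, normalized to have sum $1$, are affinely independent. The set in Theorem 5 is the realization of $\Delta$ on these points. □

In a weighted majority game we cannot list the options of a column freely, since they must be the solutions of a knapsack inequality. The next proof chooses the weights so that the optimal knapsack solutions can still be determined at every kernel point.

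*Proof of Theorem 2(b).* We use the cubical model

$$X=\{z\in[0,1]^{\{0,\dots,d\}}:\operatorname{supp}z\in\Delta,\ \max_i z_i=1\}.$$

It realizes the barycentric subdivision of $\Delta$: a chain of nonempty faces corresponds to the simplex spanned by their indicator vectors. Put

$$X'=\{z\in X:\max_{i\ge1}z_i=1\},\qquad X''=\{z\in X':z_0=1\}.$$

Then $X$ is the union of $X'$ and the cone over $X''$ with apex $e_0=(1,0,\dots,0)$. The cone over the empty set is understood to be its apex.

Call the functions $z_i$ and $1-z_i$ *literals*. A *condition* is a set of literals, and it *holds* if one of them equals $1$. Within the cube, $X'$ is defined by the condition $\{z_1,\dots,z_d\}$ and the conditions $\{1-z_i:i\in F\}$ for the minimal non-faces $F$. Number these conditions $1,\dots,r$, and let condition $0$ be $\{z_0\}$.

*Light players.* Set

$$L=4(d+1),\quad g=2^{L+1},\quad G=10(r+1)g,\quad D=11G,\quad U=20D,\quad \varepsilon=\frac1{100D}.$$

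There are $U$ *units*, each of size and weight $1$. The other light players are *items*. An item $j$ has an integer *label* $b_j\in[0,D]$, and its *size* and *weight* are

$$n_j=U+b_j,\qquad w_j=n_j+\varepsilon(D-b_j).$$

Thus its weight exceeds its size by at most $1/100$, and this excess decreases as the label grows.

There are $L$ *literal items* $\ell=1,\dots,L$, two representing each literal, with labels $b_\ell=10G+2^\ell$. Call two of them *opposite* if they represent $z_i$ and $1-z_i$ for some $i$. The remaining items are *keys*, with the following labels:

- $0,1,\dots,9$ and $7G$;
- $8G+cg$, for $0\le c\le r$;
- $5G+cg-2^\ell$, for $0\le c\le r$ and each item $\ell$ representing a literal of condition $c$.

All labels are distinct, and those of keys are smaller than those of literal items. Each is within $G/10$ of one of $0,5G,7G,8G,10G$. Put $\sigma_c=15G+cg$. Since $2^\ell<g$, we have the following two facts.

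(P1) The pairs of items with label sum $\sigma_c$ are the *reference pair*, with labels $7G$ and $8G+cg$, and the pairs with labels $10G+2^\ell$ and $5G+cg-2^\ell$, where $\ell$ represents a literal of condition $c$.

(P2) If $\ell,\ell'$ are opposite, they form the only pair of items with label sum $b_\ell+b_{\ell'}$.

*Heavy players and the quota.* A pair of items with label sum $\sigma$ has weight

$$Q(\sigma)=2U+\sigma+\varepsilon(2D-\sigma).$$

The *ordinary capacities* are the following numbers:

(i) the weight of the key with label $0$, and $n_{j'}+\varepsilon(D-b_j)$ whenever $j,j'$ are consecutive keys in increasing order of labels;

(ii) $n_\ell+\frac14$, for each literal item $\ell$;

(iii) $Q(b_\ell+b_{\ell'})$, for each opposite pair $\ell,\ell'$;

(iv) $Q(\sigma_c)$, for $1\le c\le r$.

We also need three further capacities and two integers:

$$Q_2=Q(\sigma_0),\qquad Q_1=6U+\tfrac14,\qquad Q_0=2Q_1-Q_2,$$

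$$\nu_2=\lfloor Q_2\rfloor=2U+\sigma_0,\qquad \nu_0=\lfloor Q_0\rfloor=12U-\nu_2 .$$

The ordinary capacities and $Q_2$ are less than $3U$, while $Q_0>9U$.

For each ordinary capacity $Q$, introduce two *ordinary* heavy players of weight $Q_0-Q>6U$. Introduce also two *special* heavy players of weight $Q_1-Q_2>3U$. Let the quota be $w(N)-Q_0$, so that $B$ is dispensable exactly when $w(B)\le Q_0$. There are at least four ordinary players, each of weight more than $Q_0/2$. Hence the game is proper and no singleton wins. Every singleton is dispensable, so Lemma 4 applies.

A *packing* for a capacity $Q$ is a set of light players of weight at most $Q$. An ordinary player and any other heavy player together weigh more than $Q_0$. So the dispensable sets are precisely:

- one ordinary player together with a packing for that player's capacity;
- $k$ special players together with a packing for $Q_k$, for $k=0,1,2$.

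Given $x$, let $f(Q)$ be the largest payoff of a packing for $Q$, and call the packings attaining it *optimal*. The light part of a top set is always an optimal packing. A player is *essential at $Q$* if that player has positive payoff and belongs to every optimal packing for $Q$.

In Steps 1–4 we fix $x\in\mathcal K$.

*Step 1: no essential players.* By Lemma 4(b), the units have a common payoff $\rho$, the special players have a common payoff $\beta$, and each ordinary player with capacity $Q$ receives $\mu-f(Q)$.

No player is essential at an ordinary capacity. To see this, let $h,h'$ be the two players with that capacity. An essential player $j$ would lie in a top set containing $h'$ but not $h$, and also in every top set containing $h$. This contradicts Lemma 4(a).

*Step 2: payoffs of items.* We show by induction on labels that every key satisfies $x_j=\rho n_j$. At the first capacity in (i), the packings are the sets of units and the first key alone. Since nobody is essential, this key receives $U\rho$.

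Let $j,j'$ be consecutive keys. A packing for their capacity contains at most one item, whose label is at most $b_{j'}$. The key $j'$ fits, but only alone. Every other packing has payoff $\rho$ times its size, by induction, and its size is at most $n_{j'}$. This size is attained exactly by $j$ together with $n_{j'}-n_j$ units, since an earlier key has too much excess weight. So $j'$ is essential if $x_{j'}>\rho n_{j'}$, and $j$ is essential if $x_{j'}<\rho n_{j'}$. This completes the induction.

Similarly, $x_\ell\le\rho n_\ell$ for every literal item. Indeed, at its capacity in (ii), the item $\ell$ fits only alone and later items do not fit. By induction, every packing without $\ell$ has payoff at most $\rho n_\ell$, so a larger payoff would make $\ell$ essential.

If $\rho=0$, all light payoffs therefore vanish. Ordinary players receive $\mu$, and Lemma 4(b) gives $\beta=\mu/2$. This determines a single imputation, which we call $x^0$.

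From now on assume $\rho>0$. Write $x_\ell=\rho(n_\ell-1+\zeta_\ell)$, where $\zeta_\ell\le1$. A packing $P$ of size $n(P)$ has payoff

$$x(P)=\rho\Big(n(P)-\sum_{\ell\in P}(1-\zeta_\ell)\Big), \tag{3}$$

where the sum is over its literal items.

*Step 3: the optimal packings.* Consider a capacity $Q(\sigma)$ of type (iii) or (iv), or $Q_2$. Its packings of size $2U+\sigma$ are exactly the pairs of items with label sum $\sigma$. Indeed, three items do not fit, and a packing with at most one item has size at most $2U+D<2U+\sigma$. Two items and $k$ units with total size $2U+\sigma$ weigh $Q(\sigma)+k\varepsilon$, which forces $k=0$.

At a capacity of type (iii), any two keys can be completed by fewer than $U$ units to a packing of size $2U+\sigma-1$. By (P2) and (3), the pair $\{\ell,\ell'\}$ would be the only optimal packing if $\zeta_\ell+\zeta_{\ell'}>1$. Step 1 therefore gives

$$\zeta_\ell+\zeta_{\ell'}\le1,\qquad f(Q)=\rho(\lfloor Q\rfloor-1)\quad\text{in type (iii)}. \tag{4}$$

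At every other capacity, including $Q_0,Q_1,Q_2$, we have

$$f(Q)=\rho\lfloor Q\rfloor . \tag{5}$$

By (3), it suffices to exhibit a packing of keys and units of size $\lfloor Q\rfloor$. Type (i) was treated in Step 2. For type (ii), use any key completed by units. For type (iv) and $Q_2$, use the reference pair. For $Q_1$ use any five keys, and for $Q_0$ any nine keys, completed by units. In these last two cases the number of units needed lies strictly between $0$ and $U$, since $U=20D$. The excess weight is at most $9/100$, while the fractional parts of $Q_0$ and $Q_1$ are at least $1/4$.

By (3)–(5), a literal item with $\zeta_\ell<1$ can lie in an optimal packing only if it has an opposite $\ell'$ with $\zeta_\ell+\zeta_{\ell'}=1$. By Lemma 4(b), it must have such an opposite. Together with (4), this shows that the two items representing a literal have the same value $\zeta$. Opposite items cannot both have value $1$, so their values sum to $1$. Thus the $\zeta_\ell$ are the values of the literals at a point $z$ of the cube.

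By (P1), the optimal packings for $Q(\sigma_c)$ are the reference pair and those other pairs in (P1) whose literal has value $1$. The latter are disjoint from the reference pair. Consequently:

> (∗∗) If condition $c$ holds at $z$, nobody is essential at $Q(\sigma_c)$. If it fails, the key with label $7G$ is essential there.

Step 1 now gives $z\in X'$.

*Step 4: the special players.* The capacities $Q_0,Q_1,Q_2$ give

$$\rho\nu_0\le\mu,\qquad \beta+6U\rho\le\mu,\qquad 2\beta+\rho\nu_2\le\mu. \tag{6}$$

The middle left-hand side is the average of the other two. A special player lies in a top set, so the second or third inequality is an equality. In either case the third is. Hence $\beta=(\mu-\rho\nu_2)/2$, and the second inequality is an equality exactly when $\mu=\rho\nu_0$.

Suppose $\mu>\rho\nu_0$. Then a top set containing a special player consists of both special players and an optimal packing for $Q_2$. The key with label $7G$ lies in a top set without special players, by Step 2. Lemma 4(a) shows that it is not essential at $Q_2$. By (∗∗), $z_0=1$.

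We have shown that every kernel point other than $x^0$ is determined by parameters $\mu$, $\rho>0$ and $z$ satisfying

$$\big(\mu=\rho\nu_0\ \text{ and }\ z\in X'\big)\qquad\text{or}\qquad\big(\mu>\rho\nu_0\ \text{ and }\ z\in X''\big). \tag{7}$$

*Step 5: the converse.* We verify the hypothesis of Lemma 4(c) for each of these candidates.

At $x^0$ only heavy players have positive payoff. The two special players are interchangeable and together form a top set. Each ordinary player alone is a top set. Each light player forms a top set with either of two ordinary players, by (i) and (ii). Hence $x^0\in\mathcal K$.

Now take parameters satisfying (7), define $x$ by the formulas above, and normalize so that $x(N)=1$. The computations (3)–(6) and (∗∗) apply to $x$. They show that $x$ is nonnegative and that $\mu$ is the largest payoff of a dispensable set.

Nobody is essential at an ordinary capacity or at $Q_1$. In types (i) and (iv) there are two disjoint optimal packings. In types (ii) and (iii) and at $Q_1$, the keys in Step 3 were arbitrary and fewer than $U$ units were needed, so any given player can be omitted.

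Let $i\ne j$. We may assume that they are not both units and not both special. We find a top set containing $i$ but not $j$.

- If $i$ is ordinary, add to $i$ an optimal packing omitting $j$.
- If $i$ is special and $\mu=\rho\nu_0$, add to $i$ an optimal packing for $Q_1$ omitting $j$.
- If $i$ is special and $\mu>\rho\nu_0$, then $z_0=1$. Add to both special players an optimal packing for $Q_2$ omitting $j$.
- If $i$ is light, some optimal packing for an ordinary capacity contains $i$ and omits $j$. For a unit, take all the units. For a key, take the key alone. For a literal item, take it together with one of its two opposites other than $j$. Then add one of the two ordinary players for that capacity, again other than $j$.

Hence $x\in\mathcal K$.

*Step 6: the shape of the kernel.* The payoffs are linear functions of $(\mu,\rho,\rho z)$, and they determine these parameters. Their sum does not depend on $z$, because the values of opposite literals sum to $1$. So the imputations with $\mu=\rho\nu_0$ have a fixed value of $\rho>0$, and they are given by an injective affine map $z\mapsto\xi(z)$. The point $x^0$ lies outside the affine hull of its image.

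By linearity, the imputations with $0<\rho\nu_0<\mu$ and a given $z$ form the open segment from $x^0$ to $\xi(z)$. Thus (7) says that $\mathcal K$ is the union of $\xi(X')$ and the cone over $\xi(X'')$ with apex $x^0$. Extend $\xi$ from $X'$ by sending $e_0$ to $x^0$, linearly along the cone. The result is a bijection $X\to\mathcal K$ that is affine on every simplex of the barycentric subdivision. □

The weights are rational, so they can be made integers by rescaling. It remains to count components.

*Proof of Theorem 3.* For the lower bound, use the unknowns $t_0,e,r_1,\dots,r_k,y_1,\dots,y_k$, and put $r_0=0$. Take the clause $\{t_0,e\}$ and, for $j=1,\dots,k$, the clauses

$$\{r_j-r_{j-1}-e\},\qquad \{y(I)-r_1-\dots-r_j:\ I\subseteq[k],\ |I|=j\}.$$

The last two families say that $r_j=je$ and that $y$ is a permutation of $r$. If $e=0$, only $t_0$ can be nonzero. If $e>0$, then $t_0=0$. The solution cone therefore consists of $k!+1$ rays. Apply Theorem 5 with $d=m=2k+1$.

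For the upper bound, let $v$ be any $n$-person game, and consider the convex function

$$\Psi(x)=\sum_{i\ne j}s_{ij}(x)+\sum_{i<j}\max\{s_{ij}(x),s_{ji}(x)\}+\sum_j\max\{0,v(\{j\})-x_j\}$$

on $\mathbb R^n$. Expanding the maxima gives $\Psi(x)=\max_{a\in A}(c_a-a\cdot x)$, where $A\subseteq\{0,\dots,2n^2\}^n$. The last sum ensures that $\operatorname{conv}A$ has dimension $n$.

Partition $\mathbb R^n$ into relatively open convex cells according to the set of maximizing $a$. These cells correspond to the faces of the regular subdivision of $\operatorname{conv}A$ determined by the numbers $c_a$. That subdivision can be refined to a triangulation with vertices in $A$; see De Loera, Rambau, and Santos (2010, Chapter 2). A lattice $n$-simplex has volume at least $1/n!$, so the number of cells is at most

$$2^{n+1}\,n!\,(2n^2)^n\le(2n)^{3n}.$$

On each cell $\Psi$ is affine, and hence so is each of its convex summands. If both $\varphi$ and $\max\{\varphi,0\}$ are affine on a relatively open convex set, then $\varphi$ has constant sign there. Thus all the functions $s_{ij}-s_{ji}$ and $v(\{j\})-x_j$ have constant sign on each cell. The kernel consequently meets a cell either not at all, or in the whole intersection of that cell with the hyperplane $x(N)=v(N)$. So it is a union of at most $(2n)^{3n}$ convex sets. □

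## 4. A Special Case

The kernel always contains the nucleolus (Schmeidler, 1969), and one would like to recognize the games in which it contains nothing else. Meinhardt (2015) studies the corresponding question for the prekernel. Theorem 5 shows that such recognition is hard.

Given a Boolean formula in conjunctive normal form, introduce unknowns $t_0,e$ and, for each Boolean variable, two unknowns $y_i,y_i'$ representing its two literals. Take the clauses

$$\{t_0,e\},\qquad\{y_i+y_i'-e\},\qquad\{y_i,y_i'\}.$$

For each disjunction in the formula, add the clause consisting of the unknowns that represent its literals. Read a literal as true when its unknown is $0$. The solution cone consists of the $t_0$-axis and one ray for each satisfying assignment. The coalitions (1) can be listed in polynomial time.

Thus, for proper simple games given by their minimal winning coalitions, it is coNP-hard to decide whether the kernel is a single point. It is #P-hard to count its points, even when it is known to be finite. Both statements also hold for the bargaining set.

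## 5. Conclusion

Up to piecewise linear homeomorphism, the kernels of games with imputations are exactly the nonempty compact polyhedra, and so are the bargaining sets. For the kernel this remains true within weighted majority games. Theorem 3 also shows that the number of components can exceed every polynomial in $2^n$, the length of the full table of coalition values.

Two questions are not settled here. The proof of Theorem 2(b) uses the fact that every player lies in a top set, which we have only for the kernel, so it does not determine the bargaining sets of weighted majority games. Also, our games are proper but not constant-sum, and we do not know whether the kernels of constant-sum weighted majority games are universal.
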